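\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[text={450pt,650pt},centering]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\vt}{\vartheta}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step $#1$.}}

\title{\bfseries Off-shell scalar products for the $XXZ$ and $XYZ$ spin chains with general open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galleas expressed the scalar product of two off-shell $n$-particle Bethe vectors of the open $XXZ$ chain with diagonal boundaries as a $2n$-fold contour integral. We write it as a sum of $n+1$ integrals of determinants, each of dimension at most $\lfloor n/2\rfloor$. The formula is proved for the $XYZ$ chain with a general non-diagonal reflection matrix. It allows arbitrary spins, unequal particle numbers and unrelated gauges for the two vectors, and the homogeneous limit is taken by substitution. We also show that the number of integrations is minimal for determinants of this kind.

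\medskip\noindent Keywords: scalar product, integral formula, eight-vertex model, open boundaries
\end{abstract}

\tableofcontents

\section{Introduction}

The systematic study of scalar products of Bethe vectors began with Korepin \cite{Kor}, who reduced them to sums of domain-wall partition functions. These partition functions were then evaluated by Izergin \cite{Ize}, and Slavnov \cite{Sla} found that the sum collapses to one determinant when one of the vectors is \textit{on-shell}, that is, when its rapidities solve the Bethe equations. For open chains the Bethe vectors come from Sklyanin's reflection algebra \cite{Skl}. With diagonal boundaries the analogue of Slavnov's determinant was obtained in \cite{Wang,KKMNST}.

Less is known when both vectors are \textit{off-shell}. For the spin-$\frac12$ $XXZ$ chain with diagonal boundaries, Galleas \cite[Theorem 3]{Gal} solved a pair of functional equations and obtained the $n$-particle scalar product $\cS_n$ as a contour integral in $2n$ variables. The determinants of \cite{Gal2}, those of \cite{Yang} for constrained non-diagonal boundaries, and that of \cite{BPS} for the $XXZ$ chain with general boundaries, all need one on-shell vector. Off-shell determinants are known for the separate states of the separation of variables method \cite{KMNT,NT}, and in the rational case for the expectation value of one string of creation operators \cite{BP}. They do not give $\cS_n$, whose bra and ket are generated by two different families of operators. For the closed $XXX$ chain with a general twist, an off-shell sum formula was found in \cite{BSV}.

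Here we improve the theorem of \cite{Gal} in two respects. First, we lower the number of integrations from $2n$ to at most $\lfloor n/2\rfloor$. There are $n+1$ terms, and each integrand contains one determinant of size $2n$ or two of size $n$. Secondly, we prove the formula for the $XYZ$ chain with a general reflection matrix, for any spins and any two particle numbers, with no constraint between the two boundaries. To our knowledge no such formula was available for non-diagonal boundaries, even for the $XXZ$ chain. We then show that integrals of these determinants cannot represent the scalar product with fewer integrations.

Our proof does not use functional equations. As in \cite{Kor}, we read the lattice in the transverse direction, so that the rapidities become the inhomogeneities of an auxiliary chain. On this chain we build bases in the spirit of the factorizing basis of \cite{MS}, using Baxter's intertwining vectors \cite{Bax}. The main point is that a change of one gauge parameter in these bases has completely factorized coefficients. This is a many-rapidity version of Rosengren's elliptic binomial theorem \cite{Ros}. Sums over reflected rapidities appear already in \cite{KKMNST}, and dressed Vandermonde determinants of the kind we use appear in \cite{KMNT,BP}.

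Section \ref{sec:model} fixes the model and Section \ref{sec:aux} introduces the auxiliary chain. The formula and its optimality are proved in Section \ref{sec:sol}, and Section \ref{sec:end} contains concluding remarks. The supporting computations are in Appendices \ref{app:local} to \ref{app:diag}.

\section{The open $XYZ$ model and Bethe vectors}\label{sec:model}

\paragraph{Theta functions.} Fix a nome $|p|<1$ and put, with sums over $j\in\mathbb Z$,
\begin{align*}
\theta_1(x)&=\tfrac12\sum(-1)^jp^{j(j+1)}e^{(2j+1)x}, & \theta_2(x)&=\tfrac12\sum p^{j(j+1)}e^{(2j+1)x},\\
\theta_3(x)&=\sum p^{j^2}e^{2jx}, & \theta_4(x)&=\sum(-1)^jp^{j^2}e^{2jx}.
\end{align*}
The $XXZ$ chain is the case $p=0$, where these functions are $\sinh x$, $\cosh x$, $1$ and $1$. We write $b=\theta_1$, $\vt=\theta_4$ and $a(x)=b(x+\gamma)$, and we assume $b(\gamma)\ne0$. Further, let
\begin{equation}
\bar x=-x-\gamma,\qquad f(x,y)=\frac{a(x-y)}{b(x-y)},\qquad g(x,y)=f(\bar x,y)=\frac{b(x+y)}{a(x+y)}.
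\end{equation}
For $k\ge0$ set $[x]_k=\prod_{j=0}^{k-1}b(x+j\gamma)$ and $[x]_{-k}=1/[x-k\gamma]_k$. A set in place of an argument stands for the product over that set, as in $f(I,J)=\prod_{x\in I,\,y\in J}f(x,y)$. We also put $G(\{w_1,\dots,w_r\})=\prod_{i<j}g(w_i,w_j)$.

\paragraph{The $R$-matrix.} In $\mathbb C^2\otimes\mathbb C^2$ take the basis
\[
e_1=\ket{{\uparrow\downarrow}}-\ket{{\downarrow\uparrow}},\quad e_2=\ket{{\uparrow\downarrow}}+\ket{{\downarrow\uparrow}},\quad e_3=\ket{{\uparrow\uparrow}}+\ket{{\downarrow\downarrow}},\quad e_4=\ket{{\uparrow\uparrow}}-\ket{{\downarrow\downarrow}}.
\]
Baxter's eight-vertex $R$-matrix is diagonal in this basis:
\begin{equation}\label{R}
R(\lambda)\,e_i=a(\lambda)\,\frac{\theta_i((\lambda-\gamma)/2)}{\theta_i((\lambda+\gamma)/2)}\,e_i .
\end{equation}
At $p=0$ it is the six-vertex matrix with weights $a(\lambda),b(\lambda),b(\gamma)$. Clearly $R_{21}=R_{12}$ and $R(\lambda)R(-\lambda)=a(\lambda)a(-\lambda)$.

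For $v\in\mathbb C^2$ define the covector $v^*$ by $v^*w=\frac12\det(v,w)$. For a matrix $O$ put $O^*=\sigma^yO^t\sigma^y$, so that $(Ov)^*=v^*O^*$. We use the Yang--Baxter equation and crossing symmetry (\cite{Bax}; see also \cite[Section 2]{NT}):
\begin{gather}
R_{12}(x-y)R_{13}(x)R_{23}(y)=R_{23}(y)R_{13}(x)R_{12}(x-y),\label{YB}\\
R_{12}(\lambda)^{*_1}=-R_{12}(\bar\lambda).\label{cross}
\end{gather}
Applying \eqref{cross} in both spaces gives $R^{*_1*_2}=R$.

\paragraph{Reflection matrix.} For any constants $h_1,\dots,h_4$ the matrix
\begin{equation}\label{K}
K(\lambda)=b(2\lambda)\left(\frac{h_1}{\theta_1(\lambda)}+\frac{h_2\,\sigma^z}{\theta_2(\lambda)}+\frac{h_3\,\sigma^y}{\theta_3(\lambda)}+\frac{h_4\,\sigma^x}{\theta_4(\lambda)}\right)
\end{equation}
satisfies the reflection equation \cite{IK}
\begin{equation}\label{RE}
R(x-y)K_1(x)R(x+y)K_2(y)=K_2(y)R(x+y)K_1(x)R(x-y).
\end{equation}
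It describes a boundary field of arbitrary strength and direction. For a chain of $L$ sites with inhomogeneities $\mu_l$, the double-row monodromy matrix is
\begin{equation}\label{U}
U(\lambda)=T(\lambda)\,K_0(\lambda)\,R_{01}(\lambda+\mu_1)\cdots R_{0L}(\lambda+\mu_L),
\end{equation}
where $T(\lambda)=R_{0L}(\lambda-\mu_L)\cdots R_{01}(\lambda-\mu_1)$.

\paragraph{Intertwining vectors.} Let $\chi(x)=\sum_jp^{2j^2+j}e^{(2j+1/2)x}$ and $\psi(x)=(\chi(x),\chi(-x))^t$. Multiplying two series and passing to the sum and the difference of their indices gives $\chi(x+y)\chi(x-y)=\theta_2(x)\theta_3(y)+\theta_1(x)\theta_4(y)$. Hence
\begin{equation}\label{prod}
\psi(x+y)\otimes\psi(x-y)=\sum_{i=1}^4\theta_{5-i}(x)\,\theta_i(y)\,e_i .
\end{equation}
It follows that $\psi^*(2z+\lambda)K(\lambda)\psi(2z-\lambda)=b(2\lambda)F(z)$, where
\[
F(z)=h_1\theta_4(2z)-h_2\theta_3(2z)+\mathrm ih_3\theta_2(2z)+h_4\theta_1(2z).
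\]

\paragraph{Reference states.} Fix two zeros $s,t$ of $F$ with $b(s-t)\neq0$. For generic $K$ there are four zeros modulo periods to choose from if $p\ne0$, and two if $p=0$. The diagonal six-vertex matrix will be reached as a limit. Since $F(s)=0$, there is a function $\kappa$ such that
\begin{equation}\label{kappa}
\psi^*(2s+\lambda)K(\lambda)=\kappa(\lambda)\,\psi^*(2s-\lambda).
\end{equation}
The reference states are
\begin{equation}
\bra\Omega=\bigotimes_{l=1}^L\psi^*\big(2s+\mu_l+(l-1)\gamma\big),\qquad
\ket\Omega=\bigotimes_{l=1}^L\psi\big(2t+\mu_l-(l-1)\gamma\big).
\end{equation}

\paragraph{Scalar product.} The gauge-transformed creation and annihilation operators both belong to the family $\cB(\lambda|z)=\psi^*(2z+\lambda)\,U(\lambda)\,\psi(2z-\lambda)$. For $X=\{x_1,\dots,x_m\}$, $Y=\{y_1,\dots,y_n\}$ and $\xi,\zeta\in\mathbb C$ we define
\begin{equation}\label{S}
\cS_{m,n}(X|Y)=\bra\Omega\mathop{\overrightarrow\prod}_{1\le i\le m}\cB\big(x_i|\xi+(i-1)\gamma\big)\mathop{\overrightarrow\prod}_{1\le j\le n}\cB\big(y_j|\zeta-(n-j)\gamma\big)\ket\Omega .
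\end{equation}
Up to normalization and conventions, the two halves of \eqref{S} are the Bethe vectors of \cite{FHSY} for the $XYZ$ chain. For $p=0$ and $m=n=L$ they are the modified Bethe vectors of \cite{BPS}. In those works the gauges are fixed by the second boundary. We leave $\xi$ and $\zeta$ free, so the second boundary is arbitrary. Throughout, $M=m+n$ and $(\lambda_1,\dots,\lambda_M)=(x_1,\dots,x_m,y_1,\dots,y_n)$.

\section{The auxiliary chain}\label{sec:aux}

A \textit{line} is a copy of $\mathbb C^2$ carrying a rapidity $u$, and we name it by its rapidity. On such a line we write $\ket z=\psi(z+u)$ and $\bra z=\psi^*(z+u)$, and we call $z$ the \textit{label}. By \eqref{prod},
\begin{equation}\label{pair}
\langle z|z'\rangle=b\Big(\frac{z-z'}2\Big)\,\vt\Big(u+\frac{z+z'}2\Big).
\end{equation}

\begin{lemma}[Baxter's propagation rules]\label{local}
For $R_{12}=R_{12}(u_1-u_2)$ we have
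\begin{align}
R_{12}\,\ket{z+\gamma}_1\ket z_2&=a(u_1-u_2)\,\ket z_1\ket{z+\gamma}_2,\label{P1}\\
\bra{z+\gamma}_1\bra z_2\,R_{12}&=a(u_1-u_2)\,\bra z_1\bra{z+\gamma}_2,\label{P2}\\
\bra z_2\,R_{12}\,\ket z_1&=b(u_1-u_2)\,\ket{z+\gamma}_1\bra{z-\gamma}_2,\label{P3}\\
\bra z_1\,R_{12}\,\ket z_2&=b(u_1-u_2)\,\ket{z-\gamma}_2\bra{z+\gamma}_1.\label{P4}
\end{align}
\end{lemma}
\begin{proof} See Appendix \ref{app:local}. \end{proof}

\begin{mydef}[Auxiliary chain]
Take $N$ lines with $a(u_i-u_j)b(u_i-u_j)\ne0$ for $i\neq j$, and one copy of their tensor product for each ordering of the lines. Identify the copy for $(\dots,u_i,u_j,\dots)$ with the copy for $(\dots,u_j,u_i,\dots)$ by the map $\hat R_{ij}=R_{ij}(u_i-u_j)/a(u_i-u_j)$. The resulting space is the auxiliary chain. Positions in an ordering are numbered $0,\dots,N-1$.
\end{mydef}

The identifications are consistent by \eqref{YB} and $\hat R_{ij}\hat R_{ji}=1$. Thus a vector or covector may be specified in any ordering. Consider a product of vectors on consecutive positions whose labels decrease in steps of $\gamma$. By \eqref{P1}, permuting these lines leaves the same labels at the same positions. By \eqref{P2}, the same is true of covectors whose labels increase in steps of $\gamma$. The next definition is therefore unambiguous.

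\begin{mydef}[Helix covectors]
Let $J$ be a set of lines and $A,B\in\mathbb C$. In an ordering where $J$ comes first, $\eta_J^{A,B}$ is the product covector whose label at position $i$ is $2A+i\gamma$ for $i<|J|$ and $2B+i\gamma$ for $i\ge|J|$. The covector $\eta^A\coloneqq\eta_J^{A,A}$ does not depend on $J$.
\end{mydef}

We now take the $N=2M$ lines $\lambda_1,\bar\lambda_1,\dots,\lambda_M,\bar\lambda_M$. Define $k(\lambda)\in\mathbb C^2\otimes\mathbb C^2$ by $(v^*\otimes w^*)\,k(\lambda)=v^*K(\lambda)w$, and let $\mathbf k=k(\lambda_1)\otimes\dots\otimes k(\lambda_M)$ in the ordering just listed. We regard site $l$ of the spin chain as a line of rapidity $\mu_l$. In the ordering $(u_1,\dots,u_N)$ put
\[
\cT_l=\bra{2s+(l-1)\gamma}_l\;R_{1l}(u_1-\mu_l)\cdots R_{Nl}(u_N-\mu_l)\;\ket{2t-(l-1)\gamma}_l .
\]
By \eqref{YB}, this is a well-defined operator on the auxiliary chain.

\begin{proposition}\label{unfold}
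With $V=X\cup\bar X$ and $\zeta'=\zeta-(M-1)\gamma$,
\[
\cS_{m,n}=(-1)^{LM}\,\eta_V^{\xi,\zeta'}\,\cT_L\cdots\cT_1\,\mathbf k .
\]
\end{proposition}
\begin{proof}
Under the correspondence $k\leftrightarrow K$, the vector $(O\otimes O')k$ corresponds to $OKO'^*$. By \eqref{cross} we have $U(\lambda)=(-1)^LT(\lambda)K(\lambda)T(\bar\lambda)^{*_0}$. Hence, on the two lines $\lambda,\bar\lambda$,
\[
\cB(\lambda|z)=(-1)^L\bra{2z}_1\bra{2z+\gamma}_2\,T_1(\lambda)T_2(\bar\lambda)\,k(\lambda).
\]
Insert this in \eqref{S} and group the $R$-matrices by sites.
\end{proof}

\section{The scalar product $\cS_{m,n}$}\label{sec:sol}

We expand the covector in Proposition \ref{unfold} in a basis on which each $\cT_l$ acts by a scalar and a shift of gauge. Put
\[
s_l=s+l\gamma/2,\qquad t_l=t-l\gamma/2,\qquad \eta_J^{(l)}=\eta_J^{\,s_l,\;t_l-(M-1)\gamma}.
\]
A \textit{section} of $E=\{\lambda_1,\dots,\lambda_r\}$ is a set $W=\{w_1,\dots,w_r\}$ with $w_j\in\{\lambda_j,\bar\lambda_j\}$. We then write $W\prec E$.

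\begin{lemma}[Change of gauge]\label{gauge}
On any auxiliary chain of $N$ lines, provided no denominator vanishes,
\begin{multline*}
\eta^C=\sum_{k=0}^N\frac{[C-A]_{N-k}[B-C]_k}{[B-A]_N}\sum_{|J|=k}f(J^c,J)\\
\times\prod_{u\in J}\frac{\vt(u+B+C+(N-1)\gamma)}{\vt(u+A+B+(k-1)\gamma)}\prod_{u\in J^c}\frac{\vt(u+A+C)}{\vt(u+A+B+k\gamma)}\;\eta_J^{A,B}.
\end{multline*}
\end{lemma}
\begin{proof} See Appendix \ref{app:gauge}. \end{proof}

\begin{lemma}[Action of one site]\label{site}
For any set $J$ of $k$ of the $2M$ lines,
\begin{multline*}
\eta_J^{(l)}\,\cT_l=b\big(s-t+(M+l-1)\gamma\big)\,\vt\big(s+t+\mu_l+(k-M)\gamma\big)\\
\times\prod_{u\in J}a(u-\mu_l)\prod_{u\in J^c}b(u-\mu_l)\;\eta_J^{(l-1)}.
\end{multline*}
\end{lemma}
\begin{proof}
Order the lines with $J$ first. The first label of $\eta_J^{(l)}$ is $2s+l\gamma$ if $J\ne\emptyset$, and the last is $2t-(l-1)\gamma$ if $J^c\neq\emptyset$. Apply \eqref{P2} $k$ times from the left and \eqref{P4} $2M-k$ times from the right. The labels on $J$ decrease by $\gamma$ and the others increase by $\gamma$. At site $l$ there remains $\langle2s+(l-1+k)\gamma\,|\,2t-(l-1+2M-k)\gamma\rangle$, which is given by \eqref{pair}.
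\end{proof}

\begin{lemma}[Boundary overlap]\label{overlap}
We have $\eta_J^{(0)}\mathbf k=0$ unless $J\prec X\cup Y$. In that case
\[
\eta_J^{(0)}\mathbf k=\frac{[s-t]_M}{G(J)}\prod_{j=1}^Mb(2\lambda_j)\prod_{w\in J}\frac{\kappa(w)\,\vt(s+t-w)}{b(2w)} .
\]
\end{lemma}
\begin{proof} See Appendix \ref{app:overlap}. \end{proof}

\begin{lemma}[Sum over sections]\label{det}
For $E=\{\lambda_1,\dots,\lambda_r\}$ and a function $\varphi$, define
\[
\DD_E[\varphi]=\frac{\det_{1\le i,j\le r}\big[\varphi(\lambda_j)P_i(\lambda_j)+\varphi(\bar\lambda_j)P_i(\bar\lambda_j)\big]}{\prod_{i<j}b(\lambda_i-\lambda_j)\,a(\lambda_i+\lambda_j)},\qquad P_i(w)=b(w)^{2r-2i}\Big(\frac{\vt(w)}{\vt(0)}\Big)^{2i-2}.
\]
Then $\DD_E[\varphi]=\sum_{W\prec E}\varphi(W)\,G(W)$.
\end{lemma}
\begin{proof}
The addition formula $\vt(0)^2b(x-y)b(x+y)=b(x)^2\vt(y)^2-\vt(x)^2b(y)^2$ and Vandermonde's identity give $\det[P_i(w_j)]=\prod_{i<j}b(w_i-w_j)b(w_i+w_j)$. The denominator of $\DD_E$ is invariant under each substitution $\lambda_j\to\bar\lambda_j$. Now expand the numerator by linearity in its columns.
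\end{proof}

We write $\DD_{X\cup Y}[\varphi\,;\varphi']$ when $\varphi$ is used in the columns of $X$ and $\varphi'$ in those of $Y$. The inhomogeneities will enter through
\[
\omega(w)=\frac{\kappa(w)\prod_{l=1}^La(w-\mu_l)a(w+\mu_l)}{a(2w)\,\vt(w+s+t)},\qquad
\mathcal N=\prod_{l=1}^L\vt(s+t+\mu_l)\prod_{j=1}^Mb(2\lambda_j).
\]
For $0\le k\le m$ let $\zeta_k=\zeta+s_L+(k-M)\gamma$ and
\begin{align*}
\alpha_k(w)&=\omega(w)\,\frac{\vt(w+s+t)\,\vt(w+\xi+\zeta+(m-n)\gamma)\,\vt(\bar w+\xi+s_L)}{\vt(w+\zeta_k)},\\
\beta_k(w)&=\omega(w)\,\frac{\vt(w+\zeta+t_L+\gamma)\,\vt(w+\xi+s_L)\,\vt(\bar w+\xi+s_L)}{\vt(w+\zeta_k+\gamma)},\\
\delta_k(w)&=\omega(w)\,\vt(w+\zeta+t_L+\gamma)\,\vt(w-\zeta_k).
\end{align*}
For the $XXZ$ chain all three functions equal $\omega$. Finally, define the constants
\begin{multline}\label{ck}
c_k=[s-t]_{L-M+k}\,[\xi-s_L]_{2m-k}\,[t_L-\zeta]_{M-k}\\
\times[\xi-\zeta+(M-k)\gamma]_k\,[\zeta-s_L+(m-n+1)\gamma]_{n-m}
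\end{multline}
and, for $Z=\{z_1,\dots,z_r\}$, the measure
\[
\mathrm d\nu_r(Z)=\frac1{r!}\prod_{i\ne j}\frac{b(z_i-z_j)}{a(z_i-z_j)}\prod_{i=1}^r\frac{b'(0)\,\mathrm dz_i}{2\pi\mathrm i\,b(\gamma)} .
\]

\begin{theorem}\label{main}
Let $L,m,n\ge0$, let the rapidities be generic, and suppose that no denominator in \eqref{ck} vanishes. Then
\begin{equation}\label{sol}
\cS_{m,n}(X|Y)=\mathcal N\sum_{k=0}^mc_k\,\cI_k ,
\end{equation}
where $\cI_k$ is given by either of the formulae
\begin{align}
\cI_k&=(-1)^k\oint\mathrm d\nu_k(Z)\,\frac{\alpha_k(Z)}{\beta_k(Z)}\;\DD_{X\cup Y}\Big[\beta_k\,f(\cdot,Z)\,;\,\frac{\delta_k}{g(\cdot,Z)}\Big]\label{I1}\\
&=\oint\mathrm d\nu_{m-k}(Z)\,\frac{\beta_k(Z)}{\alpha_k(Z)}\;\DD_X\big[\alpha_k\,f(Z,\cdot)\big]\,\DD_Y\big[\delta_k\,g(Z,\cdot)\big].\label{I2}
\end{align}
Each $z_i$ runs over small positively oriented circles around the points of $X\cup\bar X$. If \eqref{I1} is used for $k\le m/2$ and \eqref{I2} otherwise, no term has more than $\lfloor m/2\rfloor$ integrations.
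\end{theorem}

\begin{proof}
The zeros $s,t$ do not depend on $\gamma,\xi,\zeta$. By continuity we may take these three parameters generic. Lemma \ref{gauge} can be applied to any block of consecutive positions, because reordering a block does not affect the other lines.

\step1 Apply Lemma \ref{gauge} to the first $2m$ positions of $\eta_V^{\xi,\zeta'}$, with $(A,B,C)=(s_L,\zeta',\xi)$. This gives a combination of the covectors $\eta_I^{s_L,\zeta'}$ with $I\subset V$. For $|I|=k$ the coefficient is
\begin{multline}\label{co1}
\frac{[\xi-s_L]_{2m-k}[\zeta'-\xi]_k}{[\zeta'-s_L]_{2m}}\,f(V\setminus I,I)\\
\times\prod_{u\in I}\frac{\vt(u+\xi+\zeta+(m-n)\gamma)}{\vt(u+\zeta_k)}\prod_{u\in V\setminus I}\frac{\vt(u+\xi+s_L)}{\vt(u+\zeta_k+\gamma)} .
\end{multline}

\step2 Apply Lemma \ref{gauge} to the last $2M-k$ positions of $\eta_I^{s_L,\zeta'}$. This block starts at position $k$, so we take $A,B,C$ equal to $s_L$, $t_L-(M-1)\gamma$ and $\zeta'$, each increased by $k\gamma/2$. We obtain a combination of the $\eta_J^{(L)}$ with $J\supset I$. By Lemmas \ref{site} and \ref{overlap}, only the sets $J=W\cup W'$ with $W\prec X$ and $W'\prec Y$ contribute to Proposition \ref{unfold}. For these sets $I\subset W$ and $J^c=\bar J$, and the coefficient is
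\begin{multline}\label{co2}
\frac{[\zeta'-s_L]_M[t_L-\zeta]_{M-k}}{[t-s-(L+M-1)\gamma]_{2M-k}}\,g(J,J\setminus I)\\
\times\prod_{w\in J\setminus I}\frac{\vt(w+\zeta+t_L+\gamma)}{\vt(w+s+t)}\prod_{w\in J}\frac{\vt(w-\zeta_k)}{\vt(s+t-w)} .
\end{multline}

\step3 Since $b(\bar w-\mu)=-a(w+\mu)$, the same two lemmas give
\begin{equation}\label{co3}
(-1)^{LM}\eta_J^{(L)}\cT_L\cdots\cT_1\mathbf k=\mathcal N\,\frac{[s-t]_{L+M}}{G(J)}\prod_{w\in J}\frac{\omega(w)\,\vt(w+s+t)\,\vt(s+t-w)}{g(w,w)} .
\end{equation}
We multiply \eqref{co1}, \eqref{co2} and \eqref{co3}. Reversing the order of the factors in two of the brackets, we have
\begin{align*}
[\zeta'-\xi]_k&=(-1)^k[\xi-\zeta+(M-k)\gamma]_k,\\
[s-t]_{L+M}&=(-1)^k[s-t]_{L-M+k}\,[t-s-(L+M-1)\gamma]_{2M-k}.
\end{align*}
Hence the brackets combine into $c_k$. Next, $V\setminus I=(W\setminus I)\cup\bar W$ and $\vt(\bar w+\zeta_k+\gamma)=\vt(w-\zeta_k)$. The factors $\omega$ and $\vt$ therefore combine into $\alpha_k(I)\beta_k(W\setminus I)\delta_k(W')$. Lastly,
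\[
f(V\setminus I,I)\,g(J,J\setminus I)=\frac{f(W\setminus I,I)}{g(I,W')}\,G(J)^2\prod_{w\in J}g(w,w).
\]
This proves \eqref{sol} with
\begin{equation}\label{sum}
\cI_k=\sum_{\substack{W\prec X\\W'\prec Y}}G(W\cup W')\sum_{\substack{I\subset W\\|I|=k}}\alpha_k(I)\,\beta_k(W\setminus I)\,\delta_k(W')\,\frac{f(W\setminus I,I)}{g(I,W')} .
\end{equation}

\step4 Expand the determinant in \eqref{I1} as in Lemma \ref{det}. In the term $(W,W')$, the only poles inside the contours are the simple poles of $f(W,Z)$, and $\operatorname{Res}_{z=w}f(w,z)=-b(\gamma)/b'(0)$. The measure vanishes when two variables coincide. So $Z$ runs over the $k$-element subsets $I$ of $W$, each in $k!$ orders. At $Z=I$ the measure cancels the factors $f(w,w')$ with distinct $w,w'\in I$. Hence \eqref{I1} equals \eqref{sum}.

\step5 In \eqref{sum} we may write
\[
\frac{G(W\cup W')}{g(I,W')}=G(W)\,G(W')\,g(W\setminus I,W').
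\]
Expand the two determinants in \eqref{I2} and take residues as in Step 4, now at $Z=W\setminus I$. Since $\operatorname{Res}_{z=w}f(z,w)=b(\gamma)/b'(0)$, we again obtain \eqref{sum}.
\end{proof}

We now return to the setting of \cite{Gal}. There $p=0$ and $K(\lambda)=\operatorname{diag}(b(h+\lambda),b(h-\lambda))$. The scalar product is $\cS_n=\bra0\prod_{i=1}^nU_{21}(x_i)\prod_{j=1}^nU_{12}(y_j)\ket0$, where $\ket0$ has all spins up.

\begin{corollary}\label{diag}
For the $XXZ$ chain with diagonal boundaries,
\begin{equation}\label{xxz}
\cS_n(X|Y)=\prod_{j=1}^nb(2x_j)\,b(2y_j)\sum_{k=0}^n(-e^\gamma)^{k-n}\,\cI_k ,
\end{equation}
where $\cI_k$ is given by \eqref{I1} or \eqref{I2} with $m=n$ and
\[
\alpha_k(w)=\beta_k(w)=\delta_k(w)=\omega(w)=\frac{e^{-w}\,b(h+w)}{a(2w)}\prod_{l=1}^La(w-\mu_l)\,a(w+\mu_l).
\]
\end{corollary}
\begin{proof} See Appendix \ref{app:diag}. \end{proof}

For $n=1$ no integration is left. Using $1-e^{-\gamma}g(w,w')=b(\gamma)e^{w+w'}/a(w+w')$, one recovers the expression for $\cS_1$ in the last appendix of \cite{Gal}. For $n=2$ and $n=3$, single integrals replace the fourfold and sixfold integrals of \cite{Gal}.

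\begin{remark}[Homogeneous limit and higher spins]
The right-hand side of \eqref{sol} is entire in the $\mu_l$, and the contours do not depend on them. The homogeneous chain is obtained by setting $\mu_l=0$. We may also set $\mu_{l+1}=\mu_l+\gamma$ along a block of $2j$ sites. For generic $\gamma$ the image of $R(\gamma)$ consists of the symmetric tensors. By \eqref{YB} and continuity, $T$ and hence $U$ preserve the symmetric tensors of the block. This subspace is the fused site of spin $j$ \cite{KRS}. The state $\ket\Omega$ is a tensor power on the block, so it lies in this subspace. Thus Theorem \ref{main} covers chains with arbitrary spins.
\end{remark}

\begin{remark}[Related gauges]
If $\zeta=\xi+(M-1-d)\gamma$ with an integer $d\ge0$, then $c_k=0$ for $k>d$. In that case $d$ integrations suffice, whatever $m$ and $n$ are. For $d=0$ the scalar product is the single determinant $\mathcal Nc_0\DD_{X\cup Y}[\beta_0;\delta_0]$. This is an elliptic counterpart of determinants in \cite{KMNT,BP}.
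\end{remark}

It remains to ask whether other kernels and measures could reduce the number of integrations further.

\begin{mydef}\label{class}
A determinantal integral of order $r$ is an iterated residue in $z_1,\dots,z_r$, at points of $X\cup\bar X\cup Y\cup\bar Y$, of
\[
\rho(Z)\,\DD_{X\cup Y}[\omega\varphi\,;\omega\varphi']\qquad\text{or}\qquad\rho(Z)\,\DD_X[\omega\varphi]\,\DD_Y[\omega\varphi'].
\]
Here $\rho(z_1,\dots,z_r)$, $\varphi(w;z_1,\dots,z_r)$ and $\varphi'(w;z_1,\dots,z_r)$ are meromorphic and independent of the $\mu_l$. Their poles, of any order, lie on a locally finite family of hyperplanes. On each hyperplane one argument, or the sum or difference of two arguments, is constant.
\end{mydef}

\begin{theorem}\label{opt}
Let $m\le n$ and $L\ge m+n$, and suppose that the $c_k$ are finite and not all zero. Regard $\cS_{m,n}/\mathcal N$ as a function of the rapidities and inhomogeneities. It is a finite sum of determinantal integrals of order at most $r$ if and only if
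\[
r\ge\max\{\min(k,m-k)\;:\;c_k\neq0\}.
\]
For generic parameters this bound is $\lfloor m/2\rfloor$. For the scalar product \eqref{xxz} it is $\lfloor n/2\rfloor$.
\end{theorem}

\begin{proof}
Sufficiency follows from Theorem \ref{main}. Suppose that such a representation exists with $r<\min(k,m-k)$ and $c_k\ne0$. Expand its determinants by Lemma \ref{det}, take the residues, and compare with \eqref{sol} and \eqref{sum}. Then set $\mu_j=\lambda_j$ for $j\le M$. Now $\omega(\bar\lambda_j)=0$, while $\omega(\lambda_j)\ne0$ generically. So only the section $X\cup Y$ survives. Dividing by $\omega(X\cup Y)G(X\cup Y)$ gives
\begin{equation}\label{cmp}
\sum_{I\subset X}c_{|I|}\,\Theta_I\,\frac{f(X\setminus I,I)}{g(I,Y)}=\sum_jH_j+\frac1{g(X,Y)}\sum_jH_j' .
\end{equation}
Here $\Theta_I$ is a product of nonzero meromorphic functions of single rapidities. Each $H_j$ and $H'_j$ is meromorphic, with poles on hyperplanes $\lambda_i=\text{const}$ or $\lambda_i\pm\lambda_{i'}=\text{const}$. Every polar hyperplane of the second kind involves one of the at most $r$ rapidities at which the residues of that term were taken.

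Put $y_i=-x_i+\epsilon_i$ for $i\le k$, and $y_i=\bar x_i+\epsilon_i$ for $k<i\le m$. Keep the other variables generic. Near $\epsilon=0$ the only possible polar hyperplanes are $\epsilon_i=0$. We may therefore expand \eqref{cmp} in a Laurent series in $\epsilon_1,\dots,\epsilon_m$ and take the coefficient of $(\epsilon_1\cdots\epsilon_k)^{-1}$. Note that $1/g(x_i,y_i)$ has a simple pole at $\epsilon_i=0$ for $i\le k$, and a zero for $i>k$.

Since $r<k$, each $H_j$ is regular in some $\epsilon_i$ with $i\le k$, so it contributes nothing. Since $r<m-k$, each $H_j'$ is regular in some $\epsilon_i$ with $i>k$. Then $H_j'/g(X,Y)$ contains only positive powers of that $\epsilon_i$, and it contributes nothing either. On the left, exactly the term $I=\{x_1,\dots,x_k\}$ contributes, and its coefficient is nonzero. This is a contradiction. The same argument applies to \eqref{xxz}, with $(-e^\gamma)^{k-n}$ in place of $c_k$.
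\end{proof}

\section{Concluding remarks}\label{sec:end}

We have evaluated the off-shell scalar product of the open $XYZ$ chain with a general reflection matrix. The result has the same form as for the $XXZ$ chain with diagonal boundaries. The boundary and gauge parameters affect only the constants $c_k$, the prefactor $\mathcal N$ and three functions of one variable. In the setting of \cite{Gal}, the number of integrations is divided by at least four.

We have not obtained a single determinant for unrelated gauges. Theorem \ref{opt} shows that, for generic parameters with $2\le m\le n$ and $L\ge m+n$, no finite sum of the determinants in Definition \ref{class} can do without integrations. It makes no claim about determinants or Pfaffians of a different structure.

\appendix

\section{Propagation rules}\label{app:local}

From \eqref{R}, \eqref{prod} and the parity of the $\theta_i$ we obtain, for $\varepsilon=\pm1$,
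\begin{equation}\label{prop}
R(\lambda)\,\psi(x+\varepsilon\lambda+\varepsilon\gamma)\otimes\psi(x)=a(\lambda)\,\psi(x+\varepsilon\lambda)\otimes\psi(x+\varepsilon\gamma).
\end{equation}
Let $\lambda=u_1-u_2$. The case $\varepsilon=1$, $x=z+u_2$ is \eqref{P1}. Applying $*$ to both factors gives \eqref{P2}. Next replace $\lambda$ by $\bar\lambda$ in \eqref{prop}, apply $*$ to the first factor only, and use \eqref{cross}. Since $a(\bar\lambda)=-b(\lambda)$,
\[
\psi_1^*(x-\varepsilon\lambda)\,R_{12}(\lambda)\,\psi_2(x)=b(\lambda)\,\psi_2(x+\varepsilon\gamma)\,\psi_1^*(x-\varepsilon\lambda-\varepsilon\gamma).
\]
The case $\varepsilon=-1$, $x=z+u_2$ is \eqref{P4}. The case $\varepsilon=1$, $x=z+u_1$, with the two spaces exchanged, is \eqref{P3}.

\section{Change of gauge}\label{app:gauge}

We prove Lemma \ref{gauge} by constructing a dual basis. In an ordering where $J^c$ comes first, let $v_J$ be the product vector whose label at position $i$ is $2A-i\gamma$ on $J^c$ and $2B+(2N-2-i)\gamma$ on $J$. By \eqref{P1}, it does not depend on the order within either block.

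\paragraph{Orthogonality.} Let $I\ne J$. If a line belongs to $I\setminus J$, we can place it first in the orderings of both $\eta_I^{A,B}$ and $v_J$. The map between the two orderings does not act on this line, so the pairing contains the factor $\langle2A|2A\rangle=0$. If a line belongs to $J\setminus I$, we place it last in both orderings. Both of its labels are then $2B+(N-1)\gamma$, and the pairing again vanishes.

\paragraph{Normalization.} Let $I=J$ and $|J|=k$. Number the lines of $J^c$ by $0\le i<N-k$, and those of $J$ by $0\le j<k$. The map between the two orderings is a rectangular array of matrices $\hat R(u-u')$, with $u\in J^c$ and $u'\in J$. Starting at the corner $i=j=0$, we remove them one at a time with \eqref{P3}. This is possible because, by induction, the vector and the covector meeting at the crossing $(i,j)$ both have label $2A+(j-i)\gamma$. The scalar factors multiply to $1/f(J^c,J)$. On line $i$ of $J^c$ there remains
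\[
\langle2B+(k+i)\gamma\,|\,2A+(k-i)\gamma\rangle ,
\]
and on line $j$ of $J$ there remains
\[
\langle2A+(j+k-N)\gamma\,|\,2B+(N+k-2-j)\gamma\rangle .
\]
By \eqref{pair},
\[
\eta_J^{A,B}v_J=\frac{(-1)^k[B-A]_N}{f(J^c,J)}\prod_{u\in J}\vt(u+A+B+(k-1)\gamma)\prod_{u\in J^c}\vt(u+A+B+k\gamma).
\]
This is nonzero, so the $2^N$ covectors $\eta_J^{A,B}$ form a basis.

\paragraph{Coefficients.} The covector $\eta^C$ is a product in every ordering, in particular in that of $v_J$. Hence \eqref{pair} gives
\[
\eta^Cv_J=(-1)^k[C-A]_{N-k}[B-C]_k\prod_{u\in J}\vt(u+B+C+(N-1)\gamma)\prod_{u\in J^c}\vt(u+A+C).
\]
The ratio of the last two displays is the coefficient in Lemma \ref{gauge}.

\section{Boundary overlap}\label{app:overlap}

\paragraph{Symmetries.} We first show that $\mathbf k/\prod_jb(2\lambda_j)$ keeps its form when the pairs $(\lambda_j,\bar\lambda_j)$ are permuted, and when $\lambda_j$ and $\bar\lambda_j$ are exchanged. This is the boundary-state form of the reflection relations, familiar from \cite{GZ}.

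Invariance under the exchange of two neighbouring pairs $(1,\bar1)$ and $(2,\bar2)$ means
\[
\hat R_{12}\hat R_{\bar12}\,k(\lambda_1)\otimes k(\lambda_2)=\hat R_{\bar2\bar1}\hat R_{\bar21}\,k(\lambda_1)\otimes k(\lambda_2).
\]
The normalizing scalars on the two sides agree. Use the correspondence $(O\otimes O')k\leftrightarrow OKO'^*$ together with \eqref{cross}. Up to a common sign, the two sides become the two sides of \eqref{RE}.

By \eqref{K}, we have $k(\lambda)/b(2\lambda)=\sum_ih_i'\,e_i/\theta_i(\lambda)$ with constants $h'_i$. The matrix $\hat R(\lambda-\bar\lambda)$ multiplies $e_i$ by $\theta_i(\lambda)/\theta_i(\lambda+\gamma)$. Moreover $e_i/\theta_i(\lambda+\gamma)=\Pi e_i/\theta_i(\bar\lambda)$, where $\Pi$ exchanges the two factors. So the image is $\Pi k(\bar\lambda)/b(2\bar\lambda)$, as required.

\paragraph{Vanishing.} If $J$ contains both $\lambda_j$ and $\bar\lambda_j$, move this pair to the front. Its labels in $\eta_J^{(0)}$ are $2s$ and $2s+\gamma$, so it contributes the factor $b(2\lambda_j)F(s)=0$. If $J^c$ contains a pair, move it to the end. Its labels are $2t$ and $2t+\gamma$, and it contributes $b(2\lambda_j)F(t)=0$.

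\paragraph{Sections.} Let $J=\{w_1,\dots,w_M\}$ be a section. By the symmetries, it suffices to treat $w_j=\lambda_j$. Write $\eta_J^{(0)}$ in the ordering $(w_1,\dots,w_M,\bar w_1,\dots,\bar w_M)$. By \eqref{kappa}, contracting $k(w_1)$ with $\bra{2s}$ on the line $w_1$ leaves $-\kappa(w_1)\ket{2s+\gamma}$ on the line $\bar w_1$.

This line then crosses $w_2,\dots,w_M$ by \eqref{P3}. The crossings produce $\prod_{j>1}g(w_1,w_j)^{-1}$ and lower the labels on $w_2,\dots,w_M$ by $\gamma$. On $\bar w_1$ there remains
\[
\langle2t-(M-2)\gamma\,|\,2s+M\gamma\rangle=-b\big(s-t+(M-1)\gamma\big)\,\vt(s+t-w_1).
\]
The other lines carry the same overlap for $M-1$ pairs. Lemma \ref{overlap} follows by induction on $M$.

\section{Diagonal boundaries}\label{app:diag}

Let $p=0$, $m=n$ and $q=e^\gamma$. For $\varrho>0$ take
\[
K(\lambda)=\begin{pmatrix}b(h+\lambda)&-\epsilon\,b(2\lambda)\\ \epsilon\,b(2\lambda)&b(h-\lambda)\end{pmatrix},\qquad\epsilon=\frac{e^{-h}}{2\cosh2\varrho}.
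\]
This matrix is of the form \eqref{K}, and $F(z)=\epsilon\cosh2z-e^{-h}/2$ vanishes at $z=\pm\varrho$. Choose $s=\zeta=-\varrho$ and $t=\xi=\varrho$, and let $\varrho\to\infty$. Then $K$ tends to the diagonal matrix, and
\[
\kappa(\lambda)=e^{-\lambda}b(h+\lambda)-\epsilon\,e^{-2\varrho}b(2\lambda)\;\longrightarrow\;e^{-\lambda}b(h+\lambda).
\]
So each $\cI_k$ tends to the integral in Corollary \ref{diag}.

Since $\psi(x)=(e^{x/2},e^{-x/2})^t$, we have $2e^{-2z}\cB(\lambda|z)\to U_{21}(\lambda)$ as $z\to+\infty$, and $-2e^{2z}\cB(\lambda|z)\to U_{12}(\lambda)$ as $z\to-\infty$. At site $l$ both reference states become spin up, with the combined factor $-\frac12e^{2\varrho}q^{1-l}$. Therefore $\cS_{n,n}/C_\varrho\to\cS_n$, where
\[
C_\varrho=(-1)^{L+n}\,(e^{2\varrho}/2)^{L+2n}\,q^{2n(n-1)-L(L-1)/2}.
\]

With $d=2n-k$ we have $c_k=[-2\varrho]_{L-d}\,[2\varrho-L\gamma/2]_d^2\,[2\varrho+d\gamma]_k$. For every integer $j$,
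\[
[\pm2\varrho+x]_j\sim(\pm e^{2\varrho}/2)^j\,e^{\pm jx}\,q^{\pm j(j-1)/2}.
\]
Hence $c_k\sim(-1)^{L+k}(e^{2\varrho}/2)^{L+2n}q^{E}$, with
\begin{align*}
E&=-\tfrac12(L-d)(L-d-1)-Ld+d(d-1)+dk+\tfrac12k(k-1)\\
&=2n(n-1)-\tfrac12L(L-1)+k-n .
\end{align*}
Thus $c_k/C_\varrho\to(-q)^{k-n}$, and \eqref{sol} becomes \eqref{xxz}.

\end{document}
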